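\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vp}{\varphi}

\begin{document}

\title[On a flow with drift of bounded variation]{On a flow generated by an SDE
with drift of bounded variation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Aryasova and Pilipenko on a
one-dimensional SDE with drift of bounded variation. Non-coalescence, Sobolev
differentiability, the local time formula for the derivative and the rate at
which solutions approach each other all follow from one identity for the
distance between two solutions. A factor $2$ missing from the rate is restored.
\end{abstract}
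\maketitle

\section*{Introduction}

Let $w$ be a one-dimensional Wiener process, and let $\vp_t(x)$ solve
\[
d\vp_t(x)=\alpha(\vp_t(x))\,dt+\sigma(\vp_t(x))\,dw(t),\qquad \vp_0(x)=x\in\R .
\]
Regularity of the map $x\mapsto\vp_t(x)$ is classical for smooth coefficients
\cite{Kunita}. For Lipschitz coefficients its Sobolev differentiability is due to
Bouleau and Hirsch \cite{BH}. A non-degenerate noise allows rougher drifts, such
as the H\"older drifts of Flandoli, Gubinelli and Priola \cite{FGP}.

From now on $\sigma\equiv1$. Attanasio \cite{Att} treated drifts of bounded
variation whose derivative is bounded on one side. Aryasova and Pilipenko
\cite{AP12} obtained Sobolev differentiability without the one-sided bound,
expressed the derivative through local times, and studied the exponential decay
of the distance between two solutions. They smooth the drift and prove
convergence and tightness of the local times. For the decay they also use
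reflected diffusions and the Garsia--Rodemich--Rumsey inequality. Other proofs of
differentiability cover wider classes of equations. They use additive functionals
\cite{AP14}, Malliavin calculus \cite{MNP} or integration with respect to local
time in space and time \cite{BMPD}, and they too approximate the drift by smooth
functions.

We work with two solutions of the original equation. In the natural scale their
difference is a stochastic exponential, whose integrand is $-2$ times an average
of $\alpha$ over the interval between them. When the starting points merge, the
average tends to a value of $\alpha$, and this gives the derivative. When
$t\to\infty$, the average is controlled by the variation of $\alpha$ between the
solutions, and this gives the rate. No smoothing, density estimates or limit
theorems for local times are needed. Besides basic It\^o calculus, we use three
textbook results: the existence theorem for Lipschitz equations, the
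It\^o--Tanaka formula, and the ergodic theorem for one-dimensional diffusions.

The devices themselves are known. Removal of the drift is Zvonkin's method
\cite{Zv}. Writing a difference of solutions as a stochastic exponential is the
usual way to prove non-confluence for Lipschitz equations (cf.\ \cite{Em}).
Convergence of solutions to each other in the natural scale goes back to
Has'minskii \cite{Has}; see also \cite{LPP}. The closest arguments we know are
those of Baldini \cite{Bal}, who uses the corresponding exponential martingale for
regular coefficients, and of Aryasova, Pilipenko and Roelly \cite{APR}, who apply
It\^o's formula to the logarithm of the distance after a Zvonkin transform and
bound the rate for strongly dissipative drifts. Differentiability could also be
deduced by applying \cite{BH} in the natural scale, but the direct argument of
Lemma~\ref{L3} makes that theorem unnecessary.

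\section{The main results}\label{S1}

We study the equation
\begin{equation}\label{sde}
\vp_t(x)=x+\int_0^t\alpha(\vp_r(x))\,dr+w(t),\qquad t\ge0,\ x\in\R .
\end{equation}
The hypotheses on $\alpha:\R\to\R$ are those of \cite{AP12}:
\begin{enumerate}[(A)]
\item the variation of $\alpha$ on every bounded interval is finite;
\item $|\alpha(x)|\le K(1+|x|)$ for some $K$ and all $x$;
\item the variation of $\alpha$ on $\R$ is finite;
\item $\alpha(+\infty)=a<0$ and $\alpha(-\infty)=b>0$.
\end{enumerate}
We write $d\alpha$ for the distributional derivative of $\alpha$. The space
$W^1_{p,loc}(\R)$ consists of the locally absolutely continuous functions with
derivative in $L_{p,loc}(\R)$.

\begin{Theorem}\label{T1}
Assume {\rm(A)} and {\rm(B)}.
\begin{enumerate}[1)]
\item Equation \eqref{sde} has a strong solution for every $x$, and pathwise
uniqueness holds. There is a version of $\vp_t(x)$ continuous in $(t,x)$, to
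which the assertions below refer.
\item For every $t\ge0$, almost surely, $\vp_t(\cdot)\in W^1_{p,loc}(\R)$ for all
$p\ge1$.
\item For every $t\ge0$, almost surely, the Sobolev derivative $\nabla\vp_t$ is
the function
\begin{equation}\label{psi}
\psi_t(x)=\exp\Big\{\int_\R L_z^{\vp(x)}(t)\,d\alpha(z)\Big\},\qquad x\in\R,
\end{equation}
where $L_z^{\vp(x)}(t)$ is the local time of $(\vp_r(x))_{r\le t}$ at the level
$z$.
\item If $x_1\ne x_2$, then, almost surely, $\vp_t(x_1)\ne\vp_t(x_2)$ for all
$t\ge0$.
\end{enumerate}
\end{Theorem}

\begin{Remark}\label{R1}
As always, a Sobolev derivative is determined up to a Lebesgue null set. To make
\eqref{psi} jointly measurable in $(x,\omega)$, we take
\[
L_z^{\vp(x)}(t)=\limsup_{k\to\infty}\;k\int_0^t\one_{[z,z+1/k)}(\vp_r(x))\,dr .
\]
This quantity depends only on the path on $[0,t]$ and vanishes outside its range.
For each $x$, almost surely, it equals for all $t$ and $z$ the semimartingale
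local time, which is c\`adl\`ag in $z$ \cite[VI.1.7, VI.1.9]{RY}. Thus it agrees
with the local time of \cite{AP12}, and for each $x$ the integral in \eqref{psi}
almost surely converges absolutely. Where it does not, we put $\psi_t(x)=1$.
\end{Remark}

Section~\ref{S2} contains the basic identity. Section~\ref{S3} deals with
compactly supported drifts, and Section~\ref{S4} completes the proof of
Theorem~\ref{T1}. The stationary distribution $P_{stat}$ is described in
Section~\ref{S5}. The next theorem is proved in Section~\ref{S6} and illustrated
in Section~\ref{S7}.

\begin{Theorem}\label{T2}
Assume {\rm(C)} and {\rm(D)}, and let $x_1<x_2$. Then, almost surely,
\begin{equation}\label{rate}
\begin{split}
\lim_{t\to\infty}\frac{\ln(\vp_t(x_2)-\vp_t(x_1))}{t}
&=-2\int_\R\alpha^2\,dP_{stat}\\
&=2\int_\R\Big(-\int_z^{\infty}\alpha(y)\,dP_{stat}(y)\Big)d\alpha(z).
\end{split}
\end{equation}
\end{Theorem}

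\begin{Remark}\label{R2}
Theorem 2 in the arXiv version of \cite{AP12} gives the last expression without
the factor $2$. The limit is strictly negative, so the two statements are
incompatible. The cause is that Tanaka's formula is applied there with $L$ in
place of $\frac12L$, although $L$ is normalized as in Remark~\ref{R1}. Formula
\eqref{psi} needs no correction.
\end{Remark}

\section{The distance between two solutions}\label{S2}

Let (A) hold. For a continuous semimartingale $X$, a difference of convex
functions $f$ and a Borel function $g\ge0$, the It\^o--Tanaka and occupation times
formulas \cite[VI.1.5, VI.1.6]{RY} read
\begin{gather*}
f(X_t)=f(X_0)+\int_0^tf'_-(X_r)\,dX_r+\frac12\int_\R L^X_z(t)\,f''(dz),\\
\int_0^tg(X_r)\,d\langle X\rangle_r=\int_\R g(z)L_z^X(t)\,dz .
\end{gather*}
Together they show that the ordinary It\^o formula holds whenever $f'$ is locally
Lipschitz. The second one shows that a solution of \eqref{sde} spends zero time in
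any given countable set. Replacing $\alpha(u)$ by $\alpha(u+)$ therefore changes
neither the solutions nor $d\alpha$, and \emph{we assume from now on that $\alpha$
is right-continuous}.

Put
\[
F(u)=\int_0^u\alpha(z)\,dz,\qquad s(u)=\int_0^ue^{-2F(z)}\,dz .
\]
The scale function $s$ has a positive, locally Lipschitz derivative, and
$s''=-2\alpha s'$ almost everywhere. For $u\ne v$ define
\[
\rho(u,v)=\frac{s(v)-s(u)}{v-u},\qquad
m(u,v)=\frac{\int_u^v\alpha(z)s'(z)\,dz}{\int_u^vs'(z)\,dz},
\]
and let $\rho(u,u)=s'(u)$, $m(u,u)=\alpha(u)$. The function $\rho$ is continuous,
and $\rho(u,v)=e^{-2F(\xi)}$ for some $\xi$ between $u$ and $v$. The function $m$
is a weighted average of $\alpha$. Hence it is locally bounded,
$|m|\le\|\alpha\|_\infty$, and
\begin{equation}\label{osc}
|m(u,v)-\alpha(u)|\le\sup_{u\le z\le v}|\alpha(z)-\alpha(u)|,\qquad u\le v .
\end{equation}
Integrating $s''=-2\alpha s'$ from $u$ to $v$ gives
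\begin{equation}\label{lin}
s'(v)-s'(u)=-2m(u,v)\,(s(v)-s(u)).
\end{equation}

\begin{Lemma}\label{L1}
Let $X$ and $Y$ solve \eqref{sde} with the same Wiener process and filtration,
with $X_0=x$ and $Y_0=y$. Put $m_r=m(X_r,Y_r)$. Then, almost surely, for all
$t\ge0$,
\begin{equation}\label{key}
Y_t-X_t=(y-x)\,\frac{\rho(x,y)}{\rho(X_t,Y_t)}\,
\exp\Big\{-2\int_0^tm_r\,dw(r)-2\int_0^tm_r^2\,dr\Big\}.
\end{equation}
If $X$ and $Y$ solve \eqref{sde} only up to a stopping time, then \eqref{key}
holds up to that time.
\end{Lemma}

\begin{proof}
By It\^o's formula, $ds(X_t)=s'(X_t)\,dw(t)$, and likewise for $Y$. By
\eqref{lin}, the process $Z=s(Y)-s(X)$ satisfies the linear equation
$dZ_t=-2m_tZ_t\,dw(t)$, whose coefficient has locally bounded paths. So $Z_t$ is
$Z_0$ times the exponential in \eqref{key}. It remains to note that
$Z_t=\rho(X_t,Y_t)(Y_t-X_t)$. The same computation applies to stopped processes.
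\end{proof}

The next lemma identifies the factor multiplying $y-x$ in \eqref{key} when $y=x$.

\begin{Lemma}\label{L2}
If $X$ solves \eqref{sde} with $X_0=x$, then, almost surely,
\[
\exp\Big\{\int_\R L_z^X(t)\,d\alpha(z)\Big\}
=\frac{s'(x)}{s'(X_t)}
\exp\Big\{-2\int_0^t\alpha(X_r)\,dw(r)-2\int_0^t\alpha^2(X_r)\,dr\Big\}.
\]
\end{Lemma}

\begin{proof}
By (A), $F$ is a difference of convex functions. We have $F''=d\alpha$, and
$F'_-=\alpha$ outside a countable set. The It\^o--Tanaka formula gives
\[
\frac12\int_\R L_z^X(t)\,d\alpha(z)
=F(X_t)-F(x)-\int_0^t\alpha(X_r)\,dw(r)-\int_0^t\alpha^2(X_r)\,dr .
\]
Multiply by $2$, exponentiate, and use $s'=e^{-2F}$.
\end{proof}

\section{Differential properties of the flow}\label{S3}

In this section $\alpha$ satisfies (A) and has compact support. Then $s'$ is
bounded above and away from zero, so $q=s^{-1}$ is defined on $\R$. By
\eqref{lin}, the bounded function $\hat\sigma=s'\circ q$ is Lipschitz. An SDE with
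bounded Lipschitz coefficients has strong solutions that are jointly continuous in
time and in the starting point \cite[IX.2.4]{RY}. Let $\eta_t(y)$ be such a family
for $d\eta=\hat\sigma(\eta)\,dw$, $\eta_0(y)=y$. The derivative
$q'=e^{2F\circ q}=1/\hat\sigma$ is Lipschitz, and
$q''=2(\alpha\circ q)/\hat\sigma^2$ almost everywhere. By It\^o's formula,
\[
\vp_t(x)=q\big(\eta_t(s(x))\big)
\]
is a strong solution of \eqref{sde}. It is continuous in $(t,x)$.

\begin{Lemma}\label{L3}
For every $t\ge0$, almost surely, $\psi_t\in L_{p,loc}(\R)$ for all $p\ge1$, and
\begin{equation}\label{NL}
\vp_t(d)-\vp_t(c)=\int_c^d\psi_t(x)\,dx\qquad\text{for all }c<d .
\end{equation}
\end{Lemma}

\begin{proof}
Put
\[
Q_k(x)=k\big(\vp_t(x+1/k)-\vp_t(x)\big),\qquad
m_r^k=m\big(\vp_r(x),\vp_r(x+1/k)\big).
\]
Fix $x$. By \eqref{key} and continuity of the flow, $\vp_r(x+1/k)$ tends to
$\vp_r(x)$ from the right, almost surely for all $r$. By \eqref{osc} and
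right-continuity of $\alpha$, we get $m_r^k\to\alpha(\vp_r(x))$, and the
convergence is bounded. So both integrals in \eqref{key} converge in
$L_2(\Omega)$, and Lemma~\ref{L2} gives
\begin{equation}\label{prob}
Q_k(x)\to\psi_t(x)\quad\text{in probability}.
\end{equation}

The ratio in \eqref{key} is at most $e^{2\|\alpha\|_1}$, where
$\|\alpha\|_1=\int_\R|\alpha(z)|\,dz$. Hence, for $p\ge1$,
\[
0<Q_k(x)^p\le C_p\exp\Big\{-2p\int_0^tm_r^k\,dw(r)-2p^2\int_0^t(m_r^k)^2\,dr\Big\},
\]
where $C_p=\exp\{2p\|\alpha\|_1+2p(p-1)\|\alpha\|_\infty^2t\}$. The last factor is
a stochastic exponential, so its mean is at most $1$. Thus $\E Q_k(x)^p\le C_p$
for all $k$ and $x$, and $\E\psi_t(x)^p\le C_p$ by Fatou's lemma. By Fubini's
theorem, almost surely $\psi_t\in L_p([-N,N])$ for all positive integers $p$ and
$N$. This is the first assertion.

By \eqref{prob} and the bound on second moments, $\E|Q_k(x)-\psi_t(x)|\to0$ for
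each $x$. This expectation is at most $2C_1$, so
$\int_c^dQ_k(x)\,dx\to\int_c^d\psi_t(x)\,dx$ in $L_1(\Omega)$. On the other hand,
by continuity of $\vp_t$,
\[
\int_c^dQ_k(x)\,dx=k\int_d^{d+1/k}\vp_t(x)\,dx-k\int_c^{c+1/k}\vp_t(x)\,dx
\to\vp_t(d)-\vp_t(c).
\]
Therefore \eqref{NL} holds almost surely for all rational $c<d$. Both sides are
continuous in $c$ and $d$, so it holds for all $c<d$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S4}

\begin{proof}
\textbf{Stage 1.} Identity \eqref{key} with $y=x$ gives pathwise uniqueness, and
with $y\ne x$ it gives assertion 4). If $\alpha$ has compact support, the
remaining assertions were proved in Section~\ref{S3}.

\textbf{Stage 2.} In the general case, let $\vp^n$ and $\psi^n$ correspond to the
drift $\alpha_n=\alpha\one_{[-n,n)}$. By (B) and Gronwall's inequality,
\[
1+|\vp_t^n(x)|\le G(t,x):=\Big(1+|x|+\max_{r\le t}|w(r)|\Big)e^{Kt}.
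\]
By continuity this holds almost surely for all $n,t,x$ at once. Hence, for
$j\ge n$, the process $\vp^j(x)$ solves \eqref{sde} up to the stopping time
$\inf\{t:G(t,x)\ge n\}$. By Lemma~\ref{L1} it coincides with $\vp^n(x)$ up to that
time. Applying this to rational $x$ and using continuity, we find that, almost
surely, for all $j\ge n$,
\[
\vp^j=\vp^n\quad\text{on the open set }
U_n=\{(t,x)\in[0,\infty)\times\R:\ G(t,x)<n\}.
\]
Every compact subset of $[0,\infty)\times\R$ lies in some $U_n$. So
$\vp=\lim_n\vp^n$ is continuous in $(t,x)$ and is a strong solution of
\eqref{sde}. This proves 1).

Fix $t$ and work on the event of probability one on which Lemma~\ref{L3} holds for
every $\alpha_n$. Given $N$, choose $n=n(\omega)$ with
$[0,t]\times[-N,N]\subset U_n$. For $|x|\le N$ the paths $\vp(x)$ and $\vp^n(x)$
coincide on $[0,t]$ and stay in $(-n,n)$, where $d\alpha=d\alpha_n$. Thus
$\vp_t=\vp_t^n$ on $[-N,N]$ and, by Remark~\ref{R1}, also $\psi_t=\psi_t^n$ there.
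Assertions 2) and 3) now follow from Lemma~\ref{L3}.
\end{proof}

\section{Stationary distribution}\label{S5}

Let (C) and (D) hold. Then $\alpha$ is bounded and Theorem~\ref{T1} applies. Also
$F(u)\sim au$ as $u\to+\infty$ and $F(u)\sim bu$ as $u\to-\infty$. Hence
$s(\pm\infty)=\pm\infty$, and the speed measure $2e^{2F(u)}du$ is finite. For a
diffusion on $\R$ with these two properties, the classical ergodic theorem
(\cite[\S18]{GS}, \cite[Ch.~23]{Kal}) says that the unique stationary distribution
is the normalized speed measure,
\[
dP_{stat}(u)=p_{stat}(u)\,du,\qquad
p_{stat}(u)=\frac{e^{2F(u)}}{\int_\R e^{2F(z)}\,dz},
\]
and that for every $x$ and every bounded Borel function $f$,
\begin{equation}\label{erg}
\frac1t\int_0^tf(\vp_r(x))\,dr\to\int_\R f\,dP_{stat},\qquad t\to\infty,
\quad\text{almost surely}.
\end{equation}

Since $p_{stat}'=2\alpha p_{stat}$ almost everywhere and $p_{stat}(\pm\infty)=0$,
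we have $\int_\R\alpha\,dP_{stat}=0$. This has two consequences. First, dividing
\eqref{sde} by $t$ and using \eqref{erg}, we get
\begin{equation}\label{sub}
\vp_t(x)/t\to0,\qquad t\to\infty,\quad\text{almost surely}.
\end{equation}
Second, by Fubini's theorem,
\[
\int_\R\Big(\int_z^\infty\alpha(y)\,dP_{stat}(y)\Big)d\alpha(z)
=\int_\R\alpha(y)\,(\alpha(y)-b)\,dP_{stat}(y)=\int_\R\alpha^2\,dP_{stat}.
\]
So the two expressions for the limit in \eqref{rate} are equal.

\section{Proof of Theorem \ref{T2}}\label{S6}

We take logarithms in \eqref{key}. The only term of order $t$ is the integral of
$m_r^2$, and in it $m_r$ can be replaced by the value of $\alpha$ along one of the
solutions.

\begin{proof}
Let $X_t=\vp_t(x_1)$, $Y_t=\vp_t(x_2)$ and $m_r=m(X_r,Y_r)$. By Lemma~\ref{L1},
$X_t<Y_t$ for all $t$, and
\[
\ln(Y_t-X_t)=\ln\big(s(x_2)-s(x_1)\big)-\ln\rho(X_t,Y_t)
-2\int_0^tm_r\,dw(r)-2\int_0^tm_r^2\,dr .
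\]
We have $|\ln\rho(X_t,Y_t)|\le2\|\alpha\|_\infty\max(|X_t|,|Y_t|)$, which is
$o(t)$ almost surely by \eqref{sub}. The stochastic integral is a Wiener process
evaluated at the time $\int_0^tm_r^2\,dr\le\|\alpha\|_\infty^2t$, so it is also
$o(t)$ almost surely.

Let $V(u)$ be the variation of $\alpha$ on $(-\infty,u]$. By (C), the function $V$
is bounded. By \eqref{osc}, $|m_r-\alpha(X_r)|\le V(Y_r)-V(X_r)$, and therefore
\[
\frac1t\int_0^t\big|m_r^2-\alpha^2(X_r)\big|\,dr
\le2\|\alpha\|_\infty
\Big(\frac1t\int_0^tV(Y_r)\,dr-\frac1t\int_0^tV(X_r)\,dr\Big).
\]
By \eqref{erg}, the two averages on the right have the same limit, so the left
side tends to $0$ almost surely. Applying \eqref{erg} to $f=\alpha^2$, we conclude
that $t^{-1}\int_0^tm_r^2\,dr\to\int_\R\alpha^2\,dP_{stat}$ almost surely. This
proves \eqref{rate}.
\end{proof}

\section{Example}\label{S7}

As in \cite{AP12}, take $\alpha=b$ on $(-\infty,0)$ and $\alpha=a$ on
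$[0,\infty)$, with $a<0<b$. Then $d\alpha=(a-b)\delta_0$, and Theorem~\ref{T1}
gives
\[
\nabla\vp_t(x)=\exp\big\{(a-b)L_0^{\vp(x)}(t)\big\}.
\]
The stationary density is proportional to $e^{2ay}$ for $y\ge0$ and to $e^{2by}$
for $y<0$. Hence $P_{stat}([0,\infty))=b/(b-a)$ and
$\int_\R\alpha^2\,dP_{stat}=-ab$. By Theorem~\ref{T2},
\[
\lim_{t\to\infty}\frac{\ln(\vp_t(x_2)-\vp_t(x_1))}{t}=2ab\quad\text{almost surely}.
\]
The constant can be checked against the derivative. Tanaka's formula reads
\[
\tfrac12L_0^{\vp(x)}(t)=\vp_t(x)^+-x^+-\int_0^t\one_{\{\vp_r(x)>0\}}\,dw(r)
-a\int_0^t\one_{\{\vp_r(x)>0\}}\,dr .
\]
By \eqref{erg} and \eqref{sub}, $L_0^{\vp(x)}(t)/t\to2ab/(a-b)=p_{stat}(0)$, as
expected of an occupation density. So $t^{-1}\ln\psi_t(x)\to2ab$ as well. Omitting
the factor $\frac12$ leads to the value $ab$ stated in the arXiv version of
\cite{AP12}.

\begin{thebibliography}{99}

\bibitem{AP12} O.~V. Aryasova and A.~Yu. Pilipenko.
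On properties of a flow generated by an SDE with discontinuous drift.
\emph{Electron. J. Probab.}, 17(106):1--20, 2012. Statements are quoted from
arXiv:1207.1267.

\bibitem{AP14} O.~V. Aryasova and A.~Yu. Pilipenko.
On differentiability of stochastic flow for a multidimensional SDE with
discontinuous drift. arXiv:1306.4816.

\bibitem{APR} O.~Aryasova, A.~Pilipenko and S.~Roelly.
Exponential a.s. synchronization of one-dimensional diffusions with non-regular
coefficients. arXiv:2003.02614.

\bibitem{Att} S.~Attanasio.
Stochastic flows of diffeomorphisms for one-dimensional SDE with discontinuous
drift. \emph{Electron. Commun. Probab.}, 15:213--226, 2010.

\bibitem{Bal} M.~L. Baldini.
On the invariant measure of a positive recurrent diffusion in $\R$.
arXiv:math/0412410.

\bibitem{BMPD} D.~Ba\~nos, T.~Meyer-Brandis, F.~Proske and S.~Duedahl.
Computing deltas without derivatives. \emph{Finance Stoch.}, 21:509--549, 2017.

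\bibitem{BH} N.~Bouleau and F.~Hirsch.
\emph{Dirichlet Forms and Analysis on Wiener Space}. De Gruyter, 1991.

\bibitem{Em} M.~\'Emery.
Non confluence des solutions d'une \'equation stochastique lipschitzienne.
In \emph{S\'eminaire de Probabilit\'es XV}, Lecture Notes in Math. 850.
Springer, 1981.

\bibitem{FGP} F.~Flandoli, M.~Gubinelli and E.~Priola.
Flow of diffeomorphisms for SDEs with unbounded H\"older continuous drift.
\emph{Bull. Sci. Math.}, 134(4):405--422, 2010.

\bibitem{GS} I.~I. Gikhman and A.~V. Skorokhod.
\emph{Stochastic Differential Equations}. Springer, 1972.

\bibitem{Has} R.~Z. Has'minskii.
\emph{Stochastic Stability of Differential Equations}. Sijthoff \& Noordhoff, 1980.

\bibitem{Kal} O.~Kallenberg.
\emph{Foundations of Modern Probability}, 2nd edition. Springer, 2002.

\bibitem{Kunita} H.~Kunita.
\emph{Stochastic Flows and Stochastic Differential Equations}.
Cambridge Univ. Press, 1990.

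\bibitem{LPP} V.~Lemaire, G.~Pag\`es and F.~Panloup.
Invariant distribution of duplicated diffusions and application to
Richardson--Romberg extrapolation. arXiv:1302.1651.

\bibitem{MNP} S.-E.~A. Mohammed, T.~K. Nilssen and F.~N. Proske.
Sobolev differentiable stochastic flows for SDEs with singular coefficients:
applications to the transport equation. \emph{Ann. Probab.}, 43:1535--1576, 2015.

\bibitem{RY} D.~Revuz and M.~Yor.
\emph{Continuous Martingales and Brownian Motion}, 3rd edition. Springer, 1999.

\bibitem{Zv} A.~K. Zvonkin.
A transformation of the phase space of a diffusion process that removes the drift.
\emph{Mat. Sb. (N.S.)}, 93(135):129--149, 1974.

\end{thebibliography}
\end{document}
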